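\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dl}{\operatorname{dl}}
\newcommand{\hts}{\operatorname{ht}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

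\begin{document}

\title[Heights and derived length]{On the Number of Heights in a Block and the Derived Length of its Defect Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a $p$-block of a finite group $G$ with defect group $D$, and suppose that the irreducible characters in $B$ have exactly $k$ different heights. It is conjectured that the derived length of $D$ is at most $k$ plus a constant. We prove that it is at most $k+C\log k$, where $C$ is an absolute constant, for the principal block of every finite group and for every block of a $p$-solvable group. For principal blocks we show that the derived length of a Sylow $p$-subgroup of $G/\OO_{p',p}(G)$ is at most logarithmic in $k$, which is the correct order of growth.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a $p$-block of a finite group $G$ with defect group $D$, and write $\hts(B)$ for the set of heights of the characters in $\Irr(B)$. Brauer's Height Zero Conjecture, now a theorem \cite{KM,MNST,Ru}, says that $\hts(B)=\{0\}$ exactly when $D$ is abelian. Two conjectures describe what $\hts(B)$ knows about a nonabelian $D$.

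The first, due to Eaton and Moret\'o \cite{EM}, identifies the least positive element of $\hts(B)$. One of its inequalities was recently proved for principal blocks by Arranz, G\'omez-Serrano, Navarro and Schaeffer Fry \cite{AGNS}, and Liu, Wang, Zhang and Zhou \cite{LWZZ} have proved the conjecture for $p$-solvable groups.

The second concerns the whole set. When $G$ is a $p$-group, Taketa's theorem bounds the derived length $\dl(D)$ by $|\hts(B)|$. It is conjectured that
\begin{equation}\label{eq:conj}
\dl(D)\le |\hts(B)|+c
\end{equation}
for every block and some constant $c$ (see \cite[Conjecture~3]{CLST}, and also \cite{FLZ} and \cite[Section~4]{Mo}). Isaacs, Moret\'o, Navarro and Tiep \cite{IMNT} showed that the Sylow $p$-subgroups of $G$ are metabelian if just one character degree of $G$ is divisible by $p$. Cossey, Lewis, Schaeffer Fry and Tong-Viet \cite{CLST} bounded their derived length in terms of the number of \emph{characters} of degree divisible by $p$, and proved a block version of this for $p$-solvable groups. Counting heights is a different problem, since each height may be large and may occur many times. We prove \eqref{eq:conj} up to a logarithmic error, for the two classes of blocks considered in \cite{AGNS} and \cite{LWZZ}. Logarithms are to base $2$ unless a base is shown.

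\begin{theo}\label{thm:A}
There is an absolute constant $C$ with the following property. Let $B$ be a $p$-block of a finite group $G$ with defect group $D$, and let $k=|\hts(B)|$. If $B$ is the principal block, or if $G$ is $p$-solvable, then
\[
\dl(D)\le k+C\log k .
\]
\end{theo}

The linear term comes from a single normal $p$-subgroup. Above that subgroup, the number of heights is exponential in the derived length.

\begin{theo}\label{thm:B}
In the situation of Theorem~\ref{thm:A}, there is a normal subgroup $Q$ of $D$ such that
\[
\dl(Q)\le k\qquad\text{and}\qquad \dl(D/Q)\le C'\log(2k),
\]
where $C'$ is an absolute constant. If $B$ is the principal block, one can take $Q=D\cap\OO_{p',p}(G)$.
\end{theo}

The second bound has the right order of growth: the principal $2$-block of $\Sym(2^n)$, for $n\ge3$, has $D\cap\OO_{2',2}(G)=1$, $\dl(D)=n$ and $k\le 2^n$. Some error term is also needed in Theorem~\ref{thm:A}, since Example~\ref{ex} has $k=2$ and $\dl(D)=3$. We do not prove \eqref{eq:conj} itself, and we do not treat nonprincipal blocks of groups that are not $p$-solvable.

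\begin{coro}\label{cor:C}
If exactly $n$ different irreducible character degrees of a finite group $G$ are divisible by $p$, then the Sylow $p$-subgroups of $G$ have derived length at most $n+1+C\log(n+1)$.
\end{coro}

Theorem~\ref{thm:B} is an analogue for blocks of a theorem of Keller \cite{Ke}, who bounded $\dl(G/\mathbf F(G))$ logarithmically in the number of character degrees of a solvable group $G$. Like his, our proof counts orbit sizes. Here, however, only their $p$-parts are visible, and the groups need not be solvable. The proof uses the Classification of Finite Simple Groups, both directly and through the results of \cite{DHM,LS,Mar} on permutation groups. It does not use any form of the McKay conjecture.

\section{Preliminaries}

We follow \cite{Is} for characters and \cite{Na} for blocks, and $B_0(G)$ is the principal $p$-block of $G$. The exponent of $p$ in an integer $n$ is $\nu(n)$. The notations $a\ll b$ and $a=O(b)$ mean that $a\le cb$ for an absolute constant $c$. In particular, $c$ never depends on $p$.

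Write $\delta(X)$ for the derived length of a Sylow $p$-subgroup of a finite group $X$. It does not increase on passing to a section, and $\delta(X)\le\delta(N)+\delta(X/N)$ for $N\lhd X$. On a direct product it is the maximum of its values on the factors. We shall use the following standard bounds.
\begin{itemize}
\item If $p$ divides $|X|$, then $\delta(X)\le1+\log\nu(|X|)$.
\item $\delta(\Sym(n))\le\log_p n$.
\item If $X\le\GL_n(F)$, then $\delta(X)\le 1+\log n$ when $F$ has characteristic $p$, and $\delta(X)\le1+\log_p n$ otherwise.
\item A $p$-group with an abelian subgroup of index at most $p^a$, where $a\ge1$, has derived length at most $3+\log a$. Indeed, it has an abelian normal subgroup of index at most $p^{2a}$ by the Chermak--Delgado theorem \cite[Theorem~1.41]{FGT}.
\end{itemize}

It will be enough to work under the following hypothesis.

\begin{hyp}\label{hyp}
The subgroup $Z=\OO_{p'}(G)$ is central in $G$, the defect group of $B$ is a Sylow $p$-subgroup $P$ of $G$, and one of the following holds.
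\begin{enumerate}[(a)]
\item $Z=1$ and $B=B_0(G)$.
\item $G$ is $p$-solvable and $\Irr(B)=\Irr(G|\zeta)$ for some $\zeta\in\Irr(Z)$.
\end{enumerate}
\end{hyp}

In both cases the height of $\chi\in\Irr(B)$ is $\nu(\chi(1))$. Our first lemma is Taketa's argument.

\begin{lem}\label{lem:taketa}
Assume Hypothesis~\ref{hyp}. Then $\dl(\OO_p(G))\le|\hts(B)|$.
\end{lem}

\begin{proof}
Every $\eta\in\Irr(P)$ lies under some $\chi\in\Irr(B)$ with $\chi(1)_p\le\eta(1)$. In case (a) this is \cite[Lemma~5.2]{AGNS}. In case (b), take a constituent of $(\eta\times\zeta)^G$ whose degree has least $p$-part. So for a normal $p$-subgroup $M\ne1$ of $G$ we may define $\mu(M)$ as the least height of a character in $B$ that is nontrivial on $M$. It suffices to show that $\mu(M)<\mu(M')$ when $M'\ne1$.

Let $\chi\in\Irr(B)$ be nontrivial on $M'$ and of height $\mu(M')$. Some irreducible constituent $\theta$ of $\chi_P$ has $\theta(1)\le\chi(1)_p$, and $\theta$ is nontrivial on $M'$ by Clifford's theorem. Write $\theta=\lambda^P$, where $\lambda$ is a linear character of $J\le P$. Then $M\not\le J$, as otherwise $M'\le\ker\theta$. Hence $(1_J)^P$ has an irreducible constituent $\eta$ that is nontrivial on $M$. Since $1_P$ is another constituent, $\eta(1)<\theta(1)$. The first paragraph now gives $p^{\mu(M)}\le\eta(1)<\chi(1)_p$.
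\end{proof}

The next lemma is proved in the same way as \cite[Lemma~5.5]{AGNS}.

\begin{lem}\label{lem:clifford}
Let $N\lhd G$, let $\theta\in\Irr(B_0(N))$, and let $R$ be a Sylow $p$-subgroup of $G_\theta$. If $\theta$ extends to $NR$, then $\nu(|G:G_\theta|)+\nu(\theta(1))\in\hts(B_0(G))$.
\end{lem}

\begin{proof}
Put $T=G_\theta$ and $T_1=N\NN_T(R)$. An extension of $\theta$ to $NR$ lies in $B_0(NR)$ by \cite[Corollary~9.6]{Na}. As $NR$ is normal of $p'$-index in $T_1$, there is $\eta\in\Irr(B_0(T_1))$ over $\theta$ with $\eta(1)_p=\theta(1)_p$. By Brauer's Third Main Theorem and \cite[Corollary~6.4]{Na}, some $\psi\in\Irr(B_0(T))$ over $\eta$ has $\psi(1)_p\le\eta(1)_p$. Equality holds because $\psi$ lies over $\theta$. Finally, $\psi^G$ is irreducible, and it lies in $B_0(G)$ by \cite[Corollary~6.2, Theorem~6.7]{Na}.
\end{proof}

\section{A key result}

In this section we prove the following statement on orbit sizes.

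\begin{thm}\label{thm:key}
Let $x\ge2$ be an integer, and let $H$ be a finite group with no section isomorphic to $\Alt(m)$ for $m>p^2x$.
\begin{enumerate}[(a)]
\item Suppose that $H\le\Sym(\Omega)$, and that $\nu(|H:H_\Lambda|)$ takes $\kappa$ values as $\Lambda$ runs over the subsets of $\Omega$. Then $\delta(H)\ll\log(\kappa x)$.
\item Suppose that $H\le\GL(V)$ is irreducible over $\F_p$, and that $\nu(|H:H_v|)$ takes $\kappa$ values as $v$ runs over $V$. If $R\lhd H$ is $p$-solvable, then $\delta(H)\le\delta(H/R)+O(\log(\kappa x))$.
\end{enumerate}
\end{thm}

We begin with (a). Until its proof is complete, $H\le\Sym(\Omega)$ is transitive and satisfies the hypothesis of (a). Put $d=p^2x$ and $f(\Lambda)=\nu(|H:H_\Lambda|)$, and let $\cK$ be the set of values of $f$. The following lemma produces runs of consecutive integers in $\cK$.

\begin{lem}\label{lem:fill}
Let $\cB$ be a system of blocks for $H$, possibly the system of singletons, and let $\Delta\in\cB$. Suppose that $\Lambda\subseteq\Omega\setminus\Delta$ contains fewer than $p^w$ members of $\cB$, where $w\ge0$ is an integer. Put $e=\nu(|H_\Lambda:H_\Lambda\cap H_\Delta|)$. Then $f(\Lambda)+j\in\cK$ for $0\le j\le e-w$.
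\end{lem}

\begin{proof}
Let $J_0$ be a Sylow $p$-subgroup of $H_\Lambda\cap H_\Delta$, and put $s=e-j\ge w$. Choose a $p$-subgroup $J$ with $J_0\le J\le H_\Lambda$ and $|J:J_0|=p^s$. Then $J_\Delta=J_0$, so the $J$-orbit of $\Delta$ consists of $p^s$ blocks, all disjoint from $\Lambda$. Let $\Lambda'$ be the union of $\Lambda$ and these blocks, and let $J_1$ be a Sylow $p$-subgroup of $H_{\Lambda'}$ containing $J$.

The set $\Lambda'$ contains fewer than $2p^s$ blocks, and the $J_1$-orbit of $\Delta$ has $p$-power length. So this orbit equals the $J$-orbit. It follows that $J_1$ stabilizes $\Lambda$, whence $|J_1|\le p^s|J_0|=|J|$. Therefore $f(\Lambda')=f(\Lambda)+e-s$.
\end{proof}

We apply the lemma along sequences $\emptyset=\Lambda_0,\Lambda_1,\dots,\Lambda_n$. Suppose that, for each $i<n$, all integers in $[f(\Lambda_i),f(\Lambda_{i+1})-w]$ belong to $\cK$. Given an integer $m$ with $0<m\le f(\Lambda_n)$, consider the first $i$ with $f(\Lambda_{i+1})\ge m$. Then either $m-w$ or $f(\Lambda_i)$ is an element of $\cK\cap[m-w,m]$. Hence
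\begin{equation}\label{eq:count}
f(\Lambda_n)\le\kappa(w+1).
\end{equation}

\begin{lem}\label{lem:prim}
If $H$ is primitive, then $\delta(H)\ll\log(\kappa x)$.
\end{lem}

\begin{proof}
By \cite[Theorem~1.4]{LS}, a primitive group with no alternating section of degree greater than $d$ has a base $\omega_1,\dots,\omega_b$ with $b\ll d$. Let $w$ be least with $p^w>b$, so that $w\ll\log x$, and put $\Lambda_i=\{\omega_1,\dots,\omega_i\}$. Apply Lemma~\ref{lem:fill} to $\Lambda_i$ and $\Delta=\{\omega_{i+1}\}$. Since $H_{\Lambda_i}\cap H_\Delta$ stabilizes $\Lambda_{i+1}$, we have $f(\Lambda_{i+1})\le f(\Lambda_i)+e$. Thus \eqref{eq:count} gives $f(\Lambda_b)\le\kappa(w+1)$.

The group $H_{\Lambda_b}$ embeds in $\Sym(b)$. In a Sylow $p$-subgroup of $\Sym(b)$, the $p$-cycles generate an abelian subgroup of index $(\lfloor b/p\rfloor!)_p\le p^{2b/p^2}$. So a Sylow $p$-subgroup of $H$ has an abelian subgroup of index at most $p^a$, where $a=\kappa(w+1)+2b/p^2\ll\kappa x$. The result follows.
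\end{proof}

For imprimitive groups we use subsets of a block as colours, in the tradition of \cite{Do}.

\begin{lem}\label{lem:top}
Let $\cB$ be a system of blocks of size at least $48d$, and let $H^{\cB}$ be the group induced on $\cB$. Then $\nu(|H^{\cB}|)\ll\kappa\log x$.
\end{lem}

\begin{proof}
We may assume that $n=|\cB|>1$. We have $|H^\cB|\le d^{n-1}$ by \cite[Corollary~1.5]{Mar}. A transitive group $T$ of degree $n>1$ admits a colouring of the points with at most $48|T|^{1/n}$ colours that is preserved only by the identity \cite[Theorem~1.2]{DHM}. Fix such a colouring of $\cB$, with colours $0,\dots,48d-1$. Let $w$ be least with $p^w\ge48d$, so that $w\ll\log x$.

Let $\Delta\in\cB$, and let $S$ be a Sylow $p$-subgroup of $H_\Delta$. We claim that there are proper subsets $\Gamma_0,\dots,\Gamma_{48d-1}$ of $\Delta$, of distinct sizes, each invariant under a subgroup of index at most $p^w$ in $S$. Consider an orbit $\omega^S$ of length $p^u$ and a chain $S=S_0>\dots>S_u=S_\omega$ with all indices $p$. The orbit $\omega^{S_i}$ splits into $p$ orbits of $S_{i+1}$. Expanding $j$ in base $p$, we see that for $t\le u$ and $j<p^t$ there is an $S_t$-invariant subset of $\omega^S$ of size $jp^{u-t}$. If some orbit has $u\ge w$, then taking $t=w$ proves the claim. Otherwise, for each $j<48d$ we form a set of size $j$ from whole $S$-orbits and a part of one further orbit, using $t=u$.

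Enumerate the blocks as $\Delta_1,\dots,\Delta_n$, and put $\Lambda_0=\emptyset$. Given $\Lambda_i\subseteq\Delta_1\cup\dots\cup\Delta_i$, let $J_0$ be a Sylow $p$-subgroup of $H_{\Lambda_i}\cap H_{\Delta_{i+1}}$. Choose $g\in H$ with $\Delta^g=\Delta_{i+1}$ and $J_0\le S^g$. Set $\Lambda_{i+1}=\Lambda_i\cup\Gamma_j^{\,g}$, where $j$ is the colour of $\Delta_{i+1}$. A subgroup of index at most $p^w$ in $J_0$ stabilizes $\Lambda_{i+1}$, so
\[
f(\Lambda_{i+1})\le f(\Lambda_i)+e+w,\qquad\text{where } e=\nu(|H_{\Lambda_i}:H_{\Lambda_i}\cap H_{\Delta_{i+1}}|).
\]
As $\Lambda_i$ contains no block, Lemma~\ref{lem:fill} shows that all integers from $f(\Lambda_i)$ to $f(\Lambda_i)+e$ lie in $\cK$. So \eqref{eq:count} applies. Finally, the numbers $|\Lambda_n\cap\Delta_i|$ determine the colouring. Hence $H_{\Lambda_n}$ acts trivially on $\cB$, and $\nu(|H^\cB|)\le f(\Lambda_n)\le\kappa(w+1)$.
\end{proof}

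\begin{proof}[Proof of Theorem~\ref{thm:key}(a)]
Since $H$ embeds in the product of its transitive constituents, we may assume that it is transitive. We have $\delta(\Sym(48d))\ll\log x$, so we may also assume that $|\Omega|\ge48d$. Let $\Delta$ be minimal among the blocks of size at least $48d$, allowing $\Delta=\Omega$, and let $\cB$ be its system. Let $\Delta'$ be a maximal block properly contained in $\Delta$. Then $|\Delta'|<48d$, and $H_\Delta$ induces a primitive group $T$ on the translates of $\Delta'$ in $\Delta$. Moreover,
\[
\delta(H)\le\delta(\Sym(48d))+\delta(T)+\delta(H^\cB).
\]
If $\Lambda$ is a nonempty union of these translates, then $H_\Lambda\le H_\Delta$, and so $f(\Lambda)=\nu(|\cB|)+\nu(|T:T_\Lambda|)$. Hence subsets give at most $\kappa$ values for $T$. Now apply Lemma~\ref{lem:prim} to $T$ and Lemma~\ref{lem:top} to $\cB$.
\end{proof}

For (b) we need a way of finding vectors with increasing stabilizers in a primitive module. We use a measure on subgroups similar to that of Chermak and Delgado. The space of fixed points of a group $J$ on $U$ is denoted by $U^J$.

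\begin{lem}\label{lem:flag}
Let $U$ be a finite vector space over a field $E$ of characteristic $p$, let $Y\le\Gamma\mathrm L(U)$, and let $Y_0=Y\cap\GL(U)$. Put $N=|Y_0:Y_0\cap E^\times|$ and $a=3+\lceil\log N\rceil$. Let $J_0\lhd J_1\lhd\dots\lhd J_s$ be $p$-subgroups of $Y_0$, each normal in the next, such that
\[
\dim U^{J_s}\ge4a^2\qquad\text{and}\qquad\dim U^{J_i}-\dim U^{J_{i+1}}\ge a^2\quad\text{for } i<s.
\]
Then $\nu(|Y:Y_u|)$ takes at least $s+1$ values on the nonzero vectors $u\in U$.
\end{lem}

\begin{proof}
Let $W$ be a subspace of dimension at least $4a^2$. For subgroups $A\le Y_0$ with $W\cap U^A\ne0$, define
\[
\phi_W(A)=a\log|A|+\dim(W\cap U^A).
\]
Such an $A$ contains no nontrivial scalar, so $|A|\le N$. Call $A$ \emph{optimal} for $W$ if it maximizes $\phi_W$. Comparison with the trivial subgroup shows that $W\cap U^A$ then has codimension less than $a^2$ in $W$.

Suppose that $W'\le W$ both have dimension at least $4a^2$, and that $A$ and $A'$ are optimal for $W$ and $W'$ respectively. By the codimension bound, $\phi_{W'}(\langle A,A'\rangle)$ is defined. We have $|\langle A,A'\rangle:A'|\ge|A:A\cap A'|$, and $W'\cap U^{A'}$ is a subspace of $W\cap U^{A\cap A'}$. Hence
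\[
\phi_{W'}(\langle A,A'\rangle)-\phi_{W'}(A')\ge\phi_W(A)-\phi_W(A\cap A')\ge0,
\]
and $\langle A,A'\rangle$ is optimal for $W'$. Thus there is a largest optimal subgroup $A(W)$, and $A(W)\le A(W')$ for $W'\le W$. Clearly $A(W)$ contains $\CC_{Y_0}(W)$ and is normalized by the stabilizer of $W$ in $Y_0$.

Next we show that $A=A(W)$ is the stabilizer in $Y$ of a nonzero vector. Put $W_0=W\cap U^A$, $n=\dim W_0\ge3a^2$ and $q=|E|$. If $g\in Y_0\setminus A$, then $|\langle A,g\rangle|\ge2|A|$, so by optimality $g$ fixes at most $q^{n-a}$ vectors of $W_0$. An element of $Y\setminus Y_0$ is semilinear for a nontrivial field automorphism, and so fixes at most $q^{n/2}$ of them. As $|Y_0|\le Nq$ and $|Y|\le Nq^2$, at most
\[
Nq^{n-a+1}+Nq^{n/2+2}\le q^n/2
\]
vectors of $W_0$ are fixed by an element outside $A$. This proves the assertion.

Finally, put $A_i=A(U^{J_i})$. The group $J_{i+1}$ normalizes $A_i$. It is not contained in $A_i$, because its fixed points in $U^{J_i}$ have codimension at least $a^2$. Since $A_iJ_{i+1}\le A_{i+1}$, we obtain $\nu(|A_i|)<\nu(|A_{i+1}|)$.
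\end{proof}

\begin{lem}\label{lem:coprime}
Let $U$ be a finite $\F_p$-space, and let $Y\le\GL(U)$ have an irreducible normal $p'$-subgroup $K$. Put $E=\operatorname{End}_K(U)$ and $e=\dim_EU$. Suppose that one of the following holds.
\begin{enumerate}[(i)]
\item $K/\ZZ(K)$ is a nontrivial elementary abelian group.
\item $K/\ZZ(K)\cong S^t$ with $S$ nonabelian simple, and $U\otimes_E\overline E$ is a tensor product of irreducible modules for the $t$ components of $K$, all of the same dimension $e_1$.
\end{enumerate}
If $\nu(|Y:Y_u|)$ takes $\kappa$ values on the nonzero vectors of $U$, then $\delta(Y)\ll\log(2\kappa)$.
\end{lem}

\begin{proof}
The group $Y$ acts $E$-semilinearly, and its linear part $Y_0$ has cyclic quotient. Also $\CC_Y(K)=Y\cap E^\times$ is a $p'$-group. So a Sylow $p$-subgroup $P$ of $Y_0$ acts faithfully on $K$. As it centralizes $\ZZ(K)$, it acts faithfully on $K/\ZZ(K)$.

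In case (i), $|K/\ZZ(K)|=e^2=r^{2m}$ for a prime $r\ne p$, and $P$ embeds in $\GL_{2m}(r)$. In case (ii), $P$ embeds in $\operatorname{Out}(S)\wr\Sym(t)$, and $\operatorname{Out}(S)$ has bounded derived length. As $m,t\le\log e$, in both cases
\begin{equation}\label{eq:loglog}
\delta(Y)\ll1+\log_p\log e .
\end{equation}
We may therefore assume that $e$ exceeds any given absolute constant, and in case (ii) that $t\ge100$. If $p^\kappa>e^{1/2}$, then $\log e<2\kappa\log p$, and \eqref{eq:loglog} gives the result. So assume that $p^\kappa\le e^{1/2}$.

Let $N$ and $a$ be as in Lemma~\ref{lem:flag}. Then $N$ is at most the number of automorphisms of $K$ that are trivial on $\ZZ(K)$. In case (i) this gives $N\le e^2r^{4m^2}$. In case (ii) we have $\log|S|\ll e_1^2$ by Jordan's theorem \cite[Theorem~14.12]{Is}, and $|\Aut(S)|\le|S|^2$, so $\log N\ll t(e_1^2+\log t)$. In both cases $a^2\le e^{1/4}$, since $e$ is large.

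Put $\sigma=e^{0.99}$. We claim that
\begin{equation}\label{eq:support}
\dim_E[U,y]\ge\sigma\qquad\text{for all } y\in K\setminus\ZZ(K).
\end{equation}
In case (i), $y$ is conjugate to a proper scalar multiple of itself, so its fixed space has dimension at most $e/2$. In case (ii), $y$ is semisimple and is not scalar on some tensor factor, so its fixed space has codimension at least $e/e_1$. This proves \eqref{eq:support}. Note also that if $g\in P$ and $c\in K$ do not commute, then $[c,g]\notin\ZZ(K)$, because $g$ is a $p$-element centralizing the $p'$-group $\ZZ(K)$.

We now show that $P$ has no cyclic or elementary abelian subgroup $A$ of order $p^\kappa$. Given such an $A$, we shall find a chain $1=J_0<\dots<J_\kappa=A$ with
\begin{equation}\label{eq:gap}
\dim U^{J_i}-\dim U^{J_{i+1}}\ge\sigma/(2p^\kappa)\qquad\text{for } i<\kappa.
\end{equation}
The right-hand side is at least $a^2$, and $\dim U^A\ge e/|A|\ge4a^2$. So Lemma~\ref{lem:flag} will give $\kappa+1$ values, a contradiction.

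Suppose that $A=\langle g\rangle$, and let $J_i$ be its subgroup of order $p^i$. The element $z=g^{p^{\kappa-1}}$ fails to commute with some $c\in K$. Applying \eqref{eq:support} to $[c,z]$, we see that $z-1=(g-1)^{p^{\kappa-1}}$ has rank at least $\sigma/2$. So $g$ has at least $\sigma/(2p^\kappa)$ Jordan blocks of size greater than $p^{\kappa-1}$. On each of them the fixed spaces of $J_0,\dots,J_\kappa$ are distinct, and \eqref{eq:gap} follows.

Suppose that $A$ is elementary abelian. By coprime action, $K$ is generated by the centralizers of the maximal subgroups of $A$. Since $A$ acts faithfully, there are maximal subgroups $M_1,\dots,M_\kappa$ of $A$ with trivial intersection and with $\CC_K(M_i)>\CC_K(A)$. Put $J_i=M_{i+1}\cap\dots\cap M_\kappa$. For $i<\kappa$, choose $c\in\CC_K(M_{i+1})\setminus\CC_K(A)$ and $g\in J_{i+1}\setminus M_{i+1}$. Then $c$ and $g$ centralize $J_i$, and $y=[c,g]$ is a noncentral element of $K$. Thus
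\[
2\dim[U^{J_i},g]\ge\dim[U^{J_i},y]=\dim[U,y]^{J_i}\ge\sigma/|J_i|,
\]
which again gives \eqref{eq:gap}.

A maximal abelian normal subgroup $A_0$ of $P$ therefore has rank at most $\kappa$ and exponent at most $p^\kappa$. Since $P/A_0$ embeds in $\Aut(A_0)$, we get $\nu(|P|)\le\kappa^2(\kappa+1)$. Hence $\delta(Y)\ll\log(2\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}(b)]
Write $V=W_1\oplus\dots\oplus W_n$, where $H$ permutes the summands transitively and the stabilizer $H_1$ of $W=W_1$ induces a primitive irreducible group $X\le\GL(W)$. Let $T$ be the permutation group induced on the summands. Then $\delta(H)\le\delta(T)+\delta(X)$.

A Sylow $p$-subgroup of $H_1$ fixes a nonzero vector of $W$, so $H_1$ has an orbit of $p'$-length on $W\setminus\{0\}$. Translating it gives a subset $\mathcal O_i$ of each $W_i$. For $\Lambda\subseteq\{1,\dots,n\}$, the set $\sum_{i\in\Lambda}\mathcal O_i$ is $H_\Lambda$-invariant and has $p'$-size. So it contains a vector $v$ fixed by a Sylow $p$-subgroup of $H_\Lambda$. As $H_v\le H_\Lambda$, we have $\nu(|H:H_v|)=\nu(|T:T_\Lambda|)$. Part (a) now gives $\delta(T)\ll\log(\kappa x)$.

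For $0\ne u\in W$ we have $|H:H_u|=n|X:X_u|$, so $\nu(|X:X_u|)$ takes at most $\kappa$ values on these vectors. Every normal subgroup of $X$ acts homogeneously on $W$. Let $Z$ be a maximal abelian normal subgroup of $X$. It is a cyclic $p'$-group, so $X/X_0$ is abelian, where $X_0=\CC_X(Z)$. Let $K/Z$ run over the minimal normal subgroups of $X/Z$ contained in $X_0/Z$. The maximality of $Z$ gives $\ZZ(K)=Z$. It follows that the groups $\CC_{X_0}(K)$ intersect in $Z$, since a larger intersection would contain one of the groups $K$. Thus it suffices to bound $\delta(X_0/\CC_{X_0}(K))$ for each $K$.

Suppose that $p$ divides $|K|$. Since $\OO_p(X)=1$, the group $K/Z$ is a product of nonabelian simple groups of order divisible by $p$. The image of $R\cap H_1$ in $X$ is normal and $p$-solvable, so it centralizes $K/Z$. As $K/Z$ is perfect, $\CC_{X_0}(K/Z)=\CC_{X_0}(K)$. Hence $X_0/\CC_{X_0}(K)$ is a section of $H/R$.

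Suppose that $K$ is a $p'$-group. The homogeneous $K$-module $W$ has $(q^j-1)/(q-1)$ irreducible submodules, for some $j$ and some power $q$ of $p$. So one of them, say $U$, is invariant under a Sylow $p$-subgroup of $X$. Let $Y$ be the group induced on $U$ by its stabilizer in $X$. Since $K$ is faithful on $U$, we have $\delta(X/\CC_X(K))\le\delta(Y)$. A nonzero $u\in U$ generates $U$ as a $K$-module, so $X_u$ stabilizes $U$ and $\nu(|X:X_u|)=\nu(|Y:Y_u|)$. If $K/Z$ is nonabelian, then $X$ permutes the components of $K$ transitively, and the absolutely irreducible constituents of $W_K$ are Galois conjugate. So the tensor factors of $U$ have equal dimensions. Lemma~\ref{lem:coprime} therefore applies, and $\delta(Y)\ll\log(2\kappa)$.
\end{proof}

\section{Simple groups}

We now show that the number of heights in the principal block controls the nonabelian chief factors.

\begin{lem}\label{lem:sym}
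The number of values of $\nu(\chi(1))$, for $\chi\in\Irr(\Sym(w))$, is $\gg\sqrt{w/p}$.
\end{lem}

\begin{proof}
Blocks of different weights have different defects, so their characters of height zero give different values. It suffices to count the sizes $j\le w$ of $p$-cores with $j\equiv w\pmod p$. For $p\ge5$ every size occurs \cite{GO}. For $p=2$, use the cores $(i,i-1,\dots,1)$. For $p=3$, use the cores $(2i-1,\dots,3,1)$ and $(2i,\dots,4,2)$, of sizes $i^2$ and $i(i+1)$.
\end{proof}

Let $S$ be a nonabelian simple group of order divisible by $p$. Call a nonprincipal $\alpha\in\Irr(B_0(S))$ \emph{admissible} if its stabilizer in $\Aut(S)$ has index at most $2$ and $\alpha$ extends to that stabilizer. Let $a(S)$ be one more than the number of values of $\nu(\alpha(1))$ for admissible $\alpha$.

\begin{lem}\label{lem:simple}
Suppose that $S$ is alternating of degree $n$, or classical of dimension $n$. Then $n\ll p^2a(S)^2$. If $S$ is classical in characteristic $p$, then $n\ll a(S)^2$.
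\end{lem}

\begin{proof}
We may assume that $n$ is large. Suppose first that $S=\Alt(n)$, and put $w=\lfloor n/p\rfloor$. For a partition $\mu$ of $w$, let $\chi$ be the character in $B_0(\Sym(n))$ with $p$-quotient $(\mu,\emptyset,\dots,\emptyset)$. The hook formula gives $\nu(\chi(1))=\nu(\chi^\mu(1))$. The nonprincipal constituents of $\chi_S$ are admissible, of degree $\chi(1)$ or $\chi(1)/2$. So $w\ll p\,a(S)^2$ by Lemma~\ref{lem:sym}.

Now let $S$ be classical over $\F_q$. As $n$ is large, every unipotent character of $S$ has a stabilizer of index at most $2$ in $\Aut(S)$, and extends to it \cite[Theorems~2.4 and~2.5]{Ma2}. Its degree is the value at $q$ of a product of a rational number, a power of the variable and cyclotomic polynomials.

Suppose that $p\nmid q$. Let $e$ be the order of $q$ modulo $p$, or modulo $4$ if $p=2$. Let $\xi\in\mathbb Z_p$ be the root of unity of order $e$ that is congruent to $q$ for this modulus. The $e$-Harish-Chandra series of the trivial character lies in $B_0(S)$ \cite[Theorems~21.14 and~22.9]{CE}. Its members are labelled by the irreducible characters $\varphi$ of the relative Weyl group, and their degree polynomials satisfy $f_\varphi(\xi)=\pm\varphi(1)$ (see \cite[Section~5]{BMM} and \cite[Section~6]{Ma1}). For $j\ne e$, the numbers $\Phi_j(q)$ and $\Phi_j(\xi)$ have the same $p$-adic valuation. Hence $\nu(f_\varphi(q))=\nu(\varphi(1))$. The relative Weyl group has index at most $2$ in a wreath product of a cyclic group with $\Sym(w)$, and maps onto $\Sym(w)$, where $n\ll p(w+1)$. Lemma~\ref{lem:sym} again gives $w\ll p\,a(S)^2$.

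Suppose finally that $q$ is a power of $p$. Every irreducible character of $S$ other than the Steinberg character lies in $B_0(S)$ \cite{Hu}. By the degree formulas in \cite[Section~13.8]{Ca}, the degree of a unipotent character has $p$-part $q^ip^{-j}$, where $i$ is its $a$-invariant and $0\le j\le\sqrt n$. The number of positive roots of any split Levi subgroup occurs as an $a$-invariant, so $i$ takes $\gg n$ values. Hence $a(S)\gg\sqrt n$.
\end{proof}

\begin{thm}\label{thm:chief}
Assume Hypothesis~\ref{hyp}, and let $k=|\hts(B)|$.
\begin{enumerate}[(a)]
\item There is an integer $x$ with $2\le x\ll k^2$ such that $G$ has no section isomorphic to $\Alt(m)$ for $m>p^2x$.
\item If $R$ is the largest normal $p$-solvable subgroup of $G$, then $\delta(G/R)\ll\log(2k)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $L/M=S_1\times\dots\times S_t$ be a nonabelian chief factor of $G$, with $S_i\cong S$, and suppose that $p$ divides $|S|$. Then $G$ is not $p$-solvable, so $B=B_0(G)$ and $\hts(B_0(G/M))\subseteq\hts(B)$.

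Let $\alpha\in\Irr(S_1)$ be admissible, and put $\theta=\alpha\times1\times\dots\times1$. Then $G_\theta$ has index at most $2$ in the stabilizer of $S_1$, and $\theta$ extends to $G_\theta$ by inflation from $\Aut(S_1)_\alpha$. Lemma~\ref{lem:clifford} shows that $\nu(t)+\nu(\alpha(1))$ or $\nu(t)+\nu(\alpha(1))+1$ is a height in $B$. Hence $a(S)\ll k$.

By Lemma~\ref{lem:simple}, the alternating and classical composition factors of $G$ of order divisible by $p$ have degree or dimension $n\ll p^2k^2$. Those of $p'$-order have $n\ll p$. The remaining simple groups have projective representations of bounded dimension. If $\Alt(m)$ is a section of a finite subgroup of $\GL_n(F)$, then $m\ll n$ \cite[Section~5.7]{DM}. Since a simple section of $G$ is a section of a composition factor, (a) follows.

We return to $L/M$. Lemma~\ref{lem:simple} and the bounds in Section~2 give $\delta(S)\ll\log(2k)$, and hence $\delta(\Aut(S))\ll\log(2k)$. Let $T$ be the permutation group induced by $G$ on $\{S_1,\dots,S_t\}$. To bound $\delta(T)$, we mark subsets by characters, as in \cite[Lemma~5.6]{AGNS}. By \cite[Lemma~3.3]{MMR}, some nonprincipal character of $p'$-degree in $B_0(S)$ is fixed by a Sylow $p$-subgroup of $\Aut(S)$. Its $\Aut(S)$-orbit $\mathcal O$ has $p'$-length.

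For $\Lambda\subseteq\{1,\dots,t\}$, consider the characters of $L/M$ whose $i$th factor lies in $\mathcal O$ for $i\in\Lambda$ and is principal for $i\notin\Lambda$. They form a $G_\Lambda$-invariant set of $p'$-size. So one of them, say $\theta$, has $\nu(|G:G_\theta|)=\nu(|T:T_\Lambda|)$. As $L/M$ is perfect and $p\nmid\theta(1)$, the extension hypothesis of Lemma~\ref{lem:clifford} holds by \cite[Corollary~6.28]{Is}. Thus $\nu(|T:T_\Lambda|)\in\hts(B)$ for every $\Lambda$. By (a) and Theorem~\ref{thm:key}(a), we have $\delta(T)\ll\log(2k)$. Therefore
\[
\delta(G/\CC_G(L/M))\le\delta(\Aut(S))+\delta(T)\ll\log(2k).
\]
The intersection of the groups $\CC_G(L/M)$, over all such chief factors, is $p$-solvable. This proves (b).
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $B$ is principal, we may pass to $G/\OO_{p'}(G)$. If $G$ is $p$-solvable, we apply Fong's reductions \cite[Theorems~9.14 and~10.20]{Na} and an isomorphism of character triples. Neither step changes $\hts(B)$ or the isomorphism type of $D$. So we may assume Hypothesis~\ref{hyp}, with $D=P$. Put $Q=\OO_p(G)$. Then $\dl(Q)\le k$ by Lemma~\ref{lem:taketa}, and it remains to bound $\delta(G/Q)$.

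Let $R$ be the largest normal $p$-solvable subgroup of $G$. By Theorem~\ref{thm:chief}(b), it is enough to show that $\delta(R/Q)\ll\log(2k)$. Put $\Phi=\Phi(G)\cap Q$ and $V=Q/\Phi$. By Gasch\"utz's theorem, $V$ is complemented in $G/\Phi$ and is a direct sum of irreducible $\F_pG$-modules $V_i$.

Suppose that $K$ is a $p'$-subgroup with $K\Phi\lhd G$. The Frattini argument gives $G=\Phi\NN_G(K)$, so $K\lhd G$ and $K\le Z$. Hence $\OO_{p',p}(R/\Phi)=QZ/\Phi$, and the Hall--Higman lemma yields $\CC_R(V)=QZ$. Thus $R/QZ$ embeds in the product of the groups $H_i=G/\CC_G(V_i)$.

Let $\lambda\in\Irr(V_i)$, viewed as a character of $V$ that is trivial on the other summands. We claim that $\nu(|G:G_\lambda|)\in\hts(B)$. Since $V$ is abelian and complemented, $\lambda$ extends to $G_\lambda/\Phi$. In case (a) of Hypothesis~\ref{hyp}, the claim follows from Lemma~\ref{lem:clifford}. In case (b), let $\hat\lambda$ extend $\lambda$ to a Sylow $p$-subgroup of $G_\lambda$. Then $(\hat\lambda\times\zeta)^{G_\lambda}$ has $p'$-degree, so it has an irreducible constituent $\psi$ of $p'$-degree. The character $\psi^G$ is irreducible, lies in $B$, and has the required height.

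So the orbit lengths of $H_i$ on the faithful irreducible module $\Irr(V_i)$ have at most $k$ different $p$-parts. Theorems~\ref{thm:key}(b) and~\ref{thm:chief} give
\[
\delta(H_i)\le\delta(G/R)+O(\log(2k))\ll\log(2k).
\]
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} and Corollary~\ref{cor:C}]
If $k=1$, then $D$ is abelian by \cite{GW,MN}. If $k\ge2$, then Theorem~\ref{thm:B} gives $\dl(D)\le k+2C'\log k$. In the corollary, the principal block has at most $n+1$ heights.
\end{proof}

We finish by showing that Taketa's inequality does not hold for blocks without an error term.

\begin{ex}\label{ex}
Let $p=3$, let $V=\F_{27}$, viewed as an $\F_3$-space, and let $H=C_{13}\rtimes\langle\tau\rangle\le\Gamma\mathrm L_1(27)$, where $\tau$ is the Frobenius automorphism. Make $Q=V\times\Lambda^2V$ into a group by
\[
(u,a)(u',a')=(u+u',\,a+a'+u\wedge u'),
\]
and put $G=Q\rtimes H$. As $G$ is solvable and $\OO_{3'}(G)=1$, it has a single $3$-block.

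On the nonzero vectors of each of $V^*$ and $(\Lambda^2V)^*$, the group $C_{13}$ has two regular orbits, and both are $H$-invariant. So each of these vectors has a stabilizer of order $3$ in $H$. The characters of $G$ over the nonprincipal linear characters of $Q$ therefore have degree $13$.

A nonzero $\mu\in(\Lambda^2V)^*$ is an alternating form on $V$ with a one-dimensional radical $\langle r\rangle$. There are three irreducible characters of $Q$ over $\mu$. They have degree $3$ and are distinguished by their values at $(r,0)$. The stabilizer of $\mu$ in $H$ fixes $r$, so it fixes each of them. The characters of $G$ above them have degree $39$.

Since $H$ has degrees $1$ and $3$, the degrees of $G$ are $1,3,13,39$, and there are two heights. On the other hand, $[V,\tau]$ has dimension $2$, so the derived subgroup of $D=Q\langle\tau\rangle$ is nonabelian. Hence $\dl(D)=3$.
\end{ex}

\end{document}
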